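# Low-Temperature Weak-Field Lifetimes of Ising Ferromagnets from a Network of Rectangular Droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime of the metastable state of the nearest-neighbor Ising ferromagnet with the Glauber dynamic is calculated with vanishing relative error as the temperature $T$ and the field $H$ go to zero together. The only condition relating them is $\ln(J/|H|)\ll J/T$, so the critical droplet diverges and $|H|/T$ may tend to zero, to a constant, or to infinity. The result is proved in every dimension $d\ge2$, and it includes the special fields at which the fixed-field predictions are discontinuous. For the simple cubic lattice the prefactor is proportional to $|H|^3\prod_n(1-e^{-2n|H|/T})^{8n+4}$, and each discontinuity is replaced by an explicit crossover. The rescaled lifetime is exponentially distributed.

*Keywords:* metastable; lifetimes; prefactor; Glauber dynamic; plane partitions

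## 1. Introduction

A ferromagnet that points against a weak field reverses only after a large droplet of the stable phase has formed. The waiting time quickly becomes too long to simulate, so formulas that give both its exponent and its prefactor are needed.

For the Ising model such formulas are known when $T\to0$ at fixed $H$. They have the form $\langle\tau\rangle=A\exp(\Gamma/T)$. The barrier $\Gamma$ was found by Neves and Schonmann for the square lattice [2] and by Ben Arous and Cerf for the simple cubic (sc) lattice [3]; for higher dimensions see [4]. Prefactors were computed by Bovier and Manzo [5], and in large two-dimensional volumes by Bovier, den Hollander and Spitoni [6]. These results exclude special fields at which the critical droplet changes.

Novotny [1] tested the predictions by Monte Carlo with absorbing Markov chains. He corrected the sc barrier formula near the special fields, and he found that ever lower temperatures are needed as such a field is approached. Shneidman and Nita [7] found peaks in the square-lattice prefactor at these fields, using clusters of up to nine sites.

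In all of this work the critical droplet has bounded size. In the opposite limit, $H\to0$ at fixed $T$, the results of [8,9] concern the logarithm of the lifetime, and an exponential law was proved for $d=2$ in [10]. We know of no earlier proof of a formula with vanishing relative error for a diverging droplet in $d\ge3$.

This paper gives such a formula. Put
$$h=|H|/J,\qquad \beta=2J/T,\qquad q=e^{-\beta h}=e^{-2|H|/T}.$$
Consider an sc lattice of side $L$, and let $h\to0$, $hL\to\infty$ and $(\ln L)/\beta\to0$. We prove that the mean lifetime in Monte Carlo steps (mcs) is
$$\langle\tau\rangle=(1+o(1))\,\frac{h^3}{64}\,\frac{q(3-q)}{1-q}\,\frac{e^{2\beta}}{G_2G_3}\prod_{n\ge1}(1-q^n)^{8n+4}.\tag{1}$$
Here $G_2$ and $G_3$ are the conductances of explicit resistor networks whose nodes are rectangles and boxes. We evaluate $G_3$ in closed form throughout this regime, and $G_2$ when $|H|/T$ tends to zero or to infinity. The product comes from plane partitions at the eight corners of the droplet, and from ordinary partitions at the four corners of an island on one face.

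Several ideas are taken from earlier work. Growth through a sequence of boxes is the picture of [2,3], and the use of capacities follows [5,11]. Plane partitions describe the corners of the equilibrium crystal in Cerf and Kenyon [12]. Other borrowed tools are credited where they are used.

Sec. 2 defines and solves the box network. Sec. 3 states and proves the lifetime formula in all dimensions. Secs. 4 and 5 specialize it to $d=2$ and $d=3$, and Sec. 6 gives conclusions.

## 2. The Box Network

### 2.1 Model and notation

The lattice is periodic with $N=L^d$ sites. Initially all spins are up and $H<0$. A configuration is identified with its set $S$ of overturned spins, and $\partial S$ is its set of broken bonds. The energy in units of $2J$ and the weight are
$$E(S)=|\partial S|-h|S|,\qquad w(S)=e^{-\beta E(S)}.$$
The same symbols are used for sets of lower dimension, with bonds counted in that dimension. The weights satisfy
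$$w(S)\,w(S')\le w(S\cup S')\,w(S\cap S').\tag{2}$$

In one mcs a site is chosen uniformly, and its flip $S\to S'$ is accepted with probability $w(S')/[w(S)+w(S')]$. The lifetime $\tau$ is the first time at which $|S|\ge N/2$.

The small parameters and the critical length are
$$\eta=\max\Big\{h,\ \frac1{hL},\ \frac{\ln L}{\beta}\Big\},\qquad \delta=\eta^{1/4},\qquad \rho=\lceil\delta/h\rceil,\qquad \ell=\ell_d=\frac{2(d-1)}h .$$
All limits are taken as $\eta\to0$ at fixed $d$, uniformly in the other parameters. The sign $\sim$ means that the ratio tends to one, and $c,C$ are positive constants depending only on $d$. Note that $\delta^2/h\to\infty$ and $L^Ce^{-c\delta\beta}\to0$.

A cube of side $s$ has energy $\varphi_d(s)=2ds^{d-1}-hs^d$. Its maximum is $\varphi_d(\ell)=2\ell^{d-1}$, which is read as $2$ for $d=1$. A *line* is always parallel to an axis, and a *run* is a maximal interval of $S$ on a line. A *slice* is the intersection of $S$ with a lattice hyperplane.

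A finite nonempty $S\subset\mathbb Z^d$ obeys $|\partial S|\ge2d|S|^{1-1/d}$. We use the stability theorem of Ellis, Friedgut, Kindler and Yehudayoff [13]:

> If $d\ge2$ and $|\partial S|\le(1+\epsilon)2d|S|^{1-1/d}$, then $|S\triangle K|\le72d^{5/2}\sqrt\epsilon\,|S|$ for some cube $K$.

A periodic lattice can be cut open next to the least occupied slice in each direction. This adds at most $2d|S|/L$ broken bonds. Also, at most $2(dN)^p$ configurations have $p$ broken bonds. Hence, for $|S|=s^d$ with $1\le s\le C/h$,
$$|\partial S|\ge(1-C\eta)\,2ds^{d-1},\qquad \sum_{|S|=s^d}w(S)\le e^{-\beta[\varphi_d(s)-C\eta s^{d-1}]}.\tag{3}$$

### 2.2 Definition and basic properties

Let $d\ge2$, and let $W$ be the set of $a\in\mathbb Z^d$ with $|a_i-\ell|\le1/h$ for all $i$. We regard $a$ as a box with sides $a_i$, mean side $\bar a$, and energy
$$E(a)=a_1\cdots a_d\Big(\sum_i\frac2{a_i}-h\Big).$$
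Join $a$ to $a+e_i$ by a conductance $w(a)$, and set
$$\mathcal D(\Phi)=\sum_{a,\,a+e_i\in W}w(a)\,[\Phi(a+e_i)-\Phi(a)]^2 .$$
The conductance $G_d$ is the minimum of $\mathcal D(\Phi)$ over functions equal to $0$ at the smallest box of $W$ and $1$ at the largest. Let $G'$ be the same quantity for the smaller set $W'$ given by $|a_i-\ell|\le\sqrt\delta/h$.

Adding a layer $F$ to a box changes its energy by the $(d-1)$-dimensional energy $E(F)$. Throughout $W$ the mixed second derivatives of $E(a)$ are at most $-c\ell^{d-3}$. At bounded distance from $(\ell,\dots,\ell)$ they equal $-(1+o(1))\Delta$, where
$$\Delta=2\ell^{d-3}.$$
Thus $E(F)$ decreases when a side of $F$ is increased, and $E(a)$ decreases when two sides are moved toward each other at fixed sum. Repeatedly averaging the longest and shortest sides gives
$$E(a)\ge\varphi_d(\bar a)+c\,\ell^{d-3}(\max_i a_i-\min_i a_i)^2.\tag{4}$$

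A *quasi-cube* is a box whose sides differ by at most one. A single path of quasi-cubes bounds the conductance below, and a step function at $\bar a=\ell$ bounds it above. This gives
$$|\ln G_d+2\beta\ell^{d-1}|\le C\eta\beta\ell^{d-1},\tag{5}$$
and the same bound holds for $G'$.

The *ascent* from $a$ repeatedly raises a shortest side until the largest box is reached. The *descent* repeatedly lowers a longest side. Let $\Psi$ be the minimizer on $W$ or $W'$. Suppose that the weight grows by a factor of at least $\kappa\ge4d$ at every step of the ascents from a set $A_+$ and of the descents from a set $A_-$. Then
$$\sum_{A_+}w\,(1-\Psi)^2\le4\mathcal D(\Psi),\qquad \sum_{A_-}w\,\Psi^2\le\frac4\kappa\,\mathcal D(\Psi).\tag{6}$$
To see this, apply $(\sum_{t\ge0}x_t)^2\le\sum_t2^{t+1}x_t^2$ to the increments of $\Psi$ along each path. Edge number $t$ has conductance at least $\kappa^tw(a)$ on an ascent and $\kappa^{t+1}w(a)$ on a descent. A given edge is number $t$ for at most $d^t$ starting points, and summing over $t$ gives (6).

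**Lemma 1.**

(i) $G'\sim G_d$.

(ii) There is a $\Phi:W\to[0,1]$ with $\mathcal D(\Phi)\sim G_d$ that equals $0$ for $\bar a\le\ell-\delta/(2h)$ and $1$ for $\bar a\ge\ell+\delta/(2h)$.

(iii) The minimizer on $W'$ is nondecreasing in every side.

*Proof.* The harmonic mean of the $d-1$ shortest sides is at most $\bar a$. We claim that the harmonic mean of the $d-1$ longest sides is at least $\bar a$. Order the sides increasingly, and let $P$ be the sum of the positive deviations $a_k-\bar a$. Then $\bar a-a_1\ge P/(d-1)$, so
$$\sum_{k\ge2}\frac{a_k-\bar a}{a_k}\ge P\Big[\frac1{a_d}-\frac{d-2}{(d-1)a_1}\Big]\ge0,$$
because $a_1/a_d\ge(2d-3)/(2d-1)$. This proves the claim. It follows that (6) holds for $A_\pm=\{\pm(\bar a-\ell)\ge\delta/(5h)\}$ with $\kappa=e^{c\delta\beta}$.

Let $\chi$ equal $1$ for $|\bar a-\ell|\le\delta/(4h)$, equal $0$ for $|\bar a-\ell|\ge\delta/(2h)$, and be linear in $\bar a$ between. Put $\Phi=\chi\Psi$ for $\bar a\le\ell$, and $\Phi=1-\chi(1-\Psi)$ otherwise. By (6),
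$$\mathcal D(\Phi)^{1/2}\le(1+Ch/\delta)\,\mathcal D(\Psi)^{1/2}.$$
On $W$ this proves (ii), and restricting $\Phi$ to $W'$ gives $G'\le(1+o(1))G_d$.

Now make the same construction on $W'$, and extend it to $W$ by the indicator of $\bar a\ge\ell$. By (4), every new edge with a nonzero increment has $E(a)\ge(2+c\delta)\ell^{d-1}$. By (5) these edges are negligible, which proves (i).

For (iii), consider the chain on $W'$ that adds each layer $F$ at rate $1$ and removes it at rate $e^{\beta E(F)}$. The minimizer is its probability of reaching the largest box before the smallest. Since $E(F)$ decreases in the sides of $F$, two ordered copies of the chain can be coupled so that they stay ordered. ∎

### 2.3 Solution of the network

Among the $(d-1)$-dimensional boxes with all sides equal to $\lfloor\ell\rfloor$ or $\lfloor\ell\rfloor+1$, choose $F_*$ with the least $|E(F_*)|$. Let $n$ be its shortest side, and let $m-1$ of its sides equal $n+1$, so that $1\le m\le d-1$. Define
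$$y=e^{-\beta E(F_*)},\qquad z=\frac{2}{1+dy+\sqrt{(1+dy)^2-4y}} .$$

**Lemma 2.** If $d\ge3$, or if $d=2$ and $\beta h\to\infty$, then
$$\frac1{G_d}\sim\binom dm^{-1}e^{\beta E(F_*\times n)}\Big[\,y\,\mathbf 1_{m=1}+\frac1m+\frac1{y(d-mz)}\Big].\tag{7}$$

*Proof.* In both cases $\kappa=e^{\beta\Delta/3}\to\infty$. The energies of the candidates for $F_*$ pass through zero in steps of $(1+o(1))\Delta$. Hence
$$y^{\pm1}\le e^{(1/2+o(1))\beta\Delta}.\tag{8}$$
Every face strictly containing $F_*$ has energy below $-\Delta/3$. Every face in $W$ strictly contained in $F_*$ has energy above $\Delta/3$.

*The reduced network.* Let $P_k$ denote the boxes $F_*\times(n+k)$ in any orientation. They have weight $w_0y^k$, where $w_0=w(P_0)$. There are $\binom dm$ boxes $P_1$. Each is adjacent to $m$ boxes $P_0$ and starts $m$ rays $P_2,P_3,\dots$. Call the other upward edges *exits*. There are $d-m$ exits at each $P_1$, and $d-1$ at each $P_k$ with $k\ge2$.

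Hold the far ends of the exits at potential $1$. If $m>1$, ground the boxes $P_0$. If $m=1$, then $P_0$ is a single cube, and we ground the $d$ boxes $P_{-1}$ below it instead.

Along an infinite ray, Kirchhoff's law is solved by $1-\Phi\propto z^k$, since $1-z=yz(d-z)$. The conductance from one $P_1$ to the exits is therefore $w_0y(d-mz)$. Adding resistances in series gives the right side of (7), which we call $1/G_*$.

The dissipation along a ray falls by a factor $yz^2\le1/4$ per step. Ending the rays at the boundary of $W$, and diverting the last current into an exit, therefore changes $G_*$ only by a factor $1+o(1)$.

*Lower bound.* Inequality (6) applies to the ends of the exits and to the grounded boxes. An exit has conductance at most $1/\kappa$ times the weight of its far end. Resetting the true minimizer $\Psi$ to $1$ and $0$ at these nodes thus changes $\mathcal D^{1/2}$ on the reduced network by at most $C(G_d/\kappa)^{1/2}$. So $G_*\le(1+o(1))G_d$.

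*Upper bound.* Call $\sum_ia_i$ the level of $a$, and let the grounded boxes have level $\sigma-1$. Use the reduced potential on the boxes $P_k$ of the reduced network. Give every other box the value $0$ up to level $\sigma$, and $1$ above it. An additional edge with a nonzero increment is of one of three kinds.

1. It starts at a box of level $\sigma$ that is not a quasi-cube.
2. It ends at a $P_1$, with $m>1$, and starts from a box of weight $w_0e^{-(1+o(1))\beta\Delta}$ obtained by lowering a side $n$.
3. It ends at a $P_k$ with $k\ge2$, and starts at a box of value $1$ and weight at most $w(P_k)/\kappa$.

An edge of the third kind dissipates at most $1/\kappa$ times as much as an exit of the same $P_k$.

The boxes of the first kind have total weight at most $e^{-(1+o(1))\beta\Delta}$ times that of a quasi-cube of level $\sigma$. Indeed, the last step in equalizing their sides lowers the energy by $(1+o(1))\Delta$. For $d\ge3$ their number is $e^{o(\beta\Delta)}$. For $d=2$ their weights are proportional to $e^{-\beta h(a_1-a_2)^2/4}$, and the largest terms dominate the sum.

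The first two kinds therefore contribute at most $\max(y,1/y)\,e^{-(1+o(1))\beta\Delta}G_*$. This is $o(G_*)$ by (8). ∎

## 3. The Low-temperature Weak-field Lifetime

A *down-set* is a finite subset of $\{0,1,\dots\}^d$ that is closed under decreasing a coordinate. Let $M_d(q)=\sum_Vq^{|V|}$, summed over down-sets. The formulas of Euler and MacMahon [14] are
$$M_2(q)=\prod_{n\ge1}(1-q^n)^{-1},\qquad M_3(q)=\prod_{n\ge1}(1-q^n)^{-n}.$$
Define
$$j_1=\frac{2(1-q)}{q(3-q)}\,e^{-2\beta},\qquad j_d=2\Big(\frac2h\Big)^{d-1}M_d(q)^{2^d}\,G_d\;j_{d-1}.\tag{9}$$

**Theorem.** For each $d\ge2$, as $\eta\to0$,
$$\langle\tau\rangle=\frac{1+o(1)}{j_d},$$
and $j_d\tau$ converges in distribution to an exponential variable of mean one.

The factors in (9) have a simple meaning. A box grows on either of two opposite faces. It does so by nucleating an island, at rate $j_{d-1}$ per site, in one of $(\ell_d-\ell_{d-1})^{d-1}$ positions. Each of its $2^d$ corners carries a down-set of missing sites.

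For the proof, give each spin flip the conductance $\gamma(S,S')=w(S)w(S')/[w(S)+w(S')]$. This increases with both weights, and it lies between half the smaller weight and the smaller weight. Let
$$\mathcal E(f)=\sum_{\{S,S'\}}\gamma(S,S')\,[f(S')-f(S)]^2 .$$
Let $u(S)$ be the probability of reaching $\emptyset$ before $\{|S|\ge N/2\}$. The function $u$ minimizes $\mathcal E$ for its boundary values, and the standard formula for a reversible chain [11] is
$$\langle\tau\rangle=\frac{N}{\mathcal E(u)}\sum_Sw(S)u(S).\tag{10}$$
We first evaluate the corner sums. We then show that the capacity $\mathcal E(u)$ is asymptotic to $Nj_d$, and finally that the sum in (10) tends to one.

### 3.1 The corner sums

Let $O=\prod_i\{0,\dots,m_i-1\}$ with $\rho\le m_i\le L$, and let $Q=\{0,\dots,\rho-1\}^d$. A *violation* of $V\subset O$ is a pair $x,x+e_i\in O$ with $x\notin V$ and $x+e_i\in V$. Let $v(V)$ be the number of violations.

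**Lemma 3.** Let $p=q^\alpha$ with $1/(2d)\le\alpha\le1$. Then
$$\sum_{V\subset O}p^{|V|}e^{-\beta v(V)}\sim M_d(p),$$
and the down-sets contained in $Q$ give a fraction $1-o(1)$ of this sum. In particular $\ln M_d(p)\le C\eta\beta h^{1-d}$.

*Proof.* We use the sorting argument from monotonicity testing [15]. Push the sites of $V$ toward the origin along every line in direction $i$. This preserves $|V|$ and removes the violations in direction $i$.

It does not increase the number of violations in another direction. Two adjacent lines holding $r$ and $r'$ sites have at least $(r'-r)_+$ violations between them, with equality after pushing. Pushing in all $d$ directions therefore yields a down-set.

If $v(V)=k$, the lines changed by one push contain at most $2k$ runs in total. So at most $L^{Ck}$ such sets yield a given down-set. Since $\sum_{k\ge1}(L^Ce^{-\beta})^k\to0$, sets with violations are negligible.

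Now average over down-sets in $O$ with weight $p^{|V|}$, and write $p=e^{-\mu}$. Let $X_t$ be the number of sites of $V$ with $x_1\ge t$. Condition on the slice $x_1=t$, which has $k=X_t-X_{t+1}$ sites. The part of $V$ above it is a nonincreasing height function $\pi$ on these sites, with sum $|\pi|=X_{t+1}$.

The function $\lfloor\pi/2\rfloor$ is also admissible, and together with the parities it determines $\pi$. Therefore
$$\sum_\pi p^{|\pi|/2}\le(1+\sqrt p)^k\sum_\pi p^{|\pi|}.$$
Jensen's inequality gives $\frac\mu2\langle X_{t+1}\rangle\le\sqrt p\,\langle X_t-X_{t+1}\rangle$. Since $\mu/2+\sqrt p\ge1$, it follows that
$$\langle X_t\rangle\le p^{t/2}\langle|V|\rangle .$$
The same holds in every direction, so $\langle|V|\rangle\le t^d+dp^{t/2}\langle|V|\rangle$. Taking $t=\lceil2\ln(2d)/\mu\rceil$ gives $\langle|V|\rangle\le L^C$.

The probability that $V\not\subset Q$ is thus at most $L^Cp^{\rho/2}\le L^Ce^{-c\delta\beta}$. This bound holds for arbitrarily large $O$, so it also applies to the sum defining $M_d(p)$. Finally, $Q$ contains at most $(\rho+1)^{\rho^{d-1}}$ down-sets. ∎

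By Lemma 3, Eq. (5) and induction on $d$,
$$|\ln j_d+2\beta\ell_d^{\,d-1}|\le C\eta\beta h^{1-d}\qquad(d\ge1).\tag{11}$$

Fix $\varepsilon=2^{-d}/(10d)$.

**Lemma 4.** Let $d\ge2$, and let $B$ be a box with sides less than $L$.

(a) Suppose the sides are $(1+O(\delta))\ell$. Consider the sets $V\subset B$ with at most $3\varepsilon\ell^{d-1}$ sites in every slice. They satisfy
$$E(B\setminus V)\ge E(B)+\frac{h|V|}{2d},\qquad \sum_Vw(B\setminus V)\le(1+o(1))\,w(B)\,M_d(q)^{2^d}.$$

(b) If the sides are at least $5\ell$, then $\sum_{U\subset B}w(U)\le w(B)\,e^{o(\beta\ell^{d-1})}$.

*Proof.* Halve every side, as evenly as possible. This splits $B$ into $2^d$ orthants, each with coordinates measured from its corner of $B$. It splits the lines of $B$ into $|\partial B|$ half-lines.

A half-line that meets $B\setminus V$ and has $k$ violations carries at least $\max(1,2k)\ge1+k$ broken bonds, counting its bond to the exterior. Let $r(V)$ be the number of half-lines contained in $V$, and let $v(V)$ count the violations in all orthants. Then
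$$E(B\setminus V)-E(B)\ge h|V|+v(V)-r(V).\tag{12}$$

In case (b), $r(V)\le d|V|/(2\ell)\le h|V|/2$. Lemma 3 with $\alpha=1/2$ gives the claim.

In case (a), work in one orthant. Let $V_i$ be the union of the half-lines in direction $i$ that are contained in $V$, and let $V_0=\bigcup_iV_i$. Let $\Pi_i$ be the operator that averages over coordinate $i$. These are commuting orthogonal projections, and checking their joint eigenvalues shows that
$$\sum_i\Pi_i\le(d-2)I+\sum_i\prod_{k\ne i}\Pi_k .$$
Evaluate both quadratic forms on the indicator of $V_0$. This set has density at most $1/(4d)$ in every slice of the orthant, so
$$\sum_i|V_i|\le(d-7/4)\,|V_0|.$$
A half-line has length $(1+O(\delta))(d-1)/h$, and only a fraction $O(\delta)$ of $V_0$ lies in $Q$. Hence, in this orthant,
$$r(V)\le\Big(1-\frac1{2d}\Big)h\,|V\setminus Q|.$$
With (12) this proves the energy bound. It also bounds the sum by $w(B)$ times a product over orthants of
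$$\sum_{V\subset O}q^{|V\cap Q|+|V\setminus Q|/(2d)}\,e^{-\beta v(V)}.\tag{13}$$

The weights of Lemma 3 with $\alpha=1/(2d)$ satisfy the lattice condition (2). The weights in (13) are these multiplied by a decreasing function of $V$. By the FKG inequality [16], this can only raise the probability of the decreasing event $V\subset Q$. That event therefore carries a fraction $1-o(1)$ of (13). On it the weights are those of Lemma 3 with $\alpha=1$, so (13) is at most $(1+o(1))M_d(q)$. ∎

### 3.2 Upper bound on the capacity

**Proposition 5.** For every $d\ge1$ there is a translation-invariant function $g_d$ of the configuration, with values in $[0,1]$, such that:

- $g_d(S)=0$ if $S=\emptyset$ or $|S|^{1/d}\le\ell_d-\delta/h$;
- $g_d(S)=1$ if $|S|^{1/d}\ge\ell_d+\delta/h$;
- $\mathcal E(g_d)\le(1+o(1))L^dj_d$.

*Proof.* For $d=1$, the flips that take an interval from length $k$ to length $k+1$ have total conductance $L/R_k$, where
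$$R_0=1+qe^{2\beta},\qquad R_k=\tfrac12(1+q)q^ke^{2\beta}\ \ (k\ge1),\qquad \sum_{k<\rho}R_k\sim\frac1{j_1}.\tag{14}$$
Let $g_1$ depend only on $|S|$, with increments proportional to $R_k$ for $k<\rho$. Intervals contribute $(1+o(1))Lj_1$. Sets with several runs contribute $e^{-(4-o(1))\beta}$, which is negligible.

For $d\ge2$, write $g=g_{d-1}$. Let $a_i(S)$ be the sum of $g$ over all slices of $S$ perpendicular to axis $i$. This is a smoothed side length. Interpolate the function $\Phi$ of Lemma 1 multilinearly, and extend it outside $W$ by its value at the nearest point. Set
$$g_d(S)=\Phi(a(S))$$
at the volumes where $g_d$ is not already prescribed.

Call $S$ *central* if
$$\big||S|^{1/d}-\ell\big|\le2\delta/h\qquad\text{and}\qquad E(S)\le(2+\delta^2)\ell^{d-1}.$$
The counting used in (3) shows that the other sets of these volumes have total weight at most $e^{-\beta(2+\delta^2/2)\ell^{d-1}}$. This is $o(j_d)$ by (11). Only flips between central sets need to be considered.

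*Step 1: the box of a central set.* Cut the lattice open as in Sec. 2.1. The stability theorem applies with $\epsilon=C\delta^2$. It gives a cube $K$ of side $(1+O(\delta))\ell$ with $|S\triangle K|\le C\delta\ell^d$.

At least $(1-C\delta)d\ell^{d-1}$ lines meet $S\cap K$, while the total number of runs is at most $(1+C\delta)d\ell^{d-1}$. So, with $O(\delta\ell^{d-1})$ exceptions, every line that meets $S$ also meets $K$ and contains a single run.

Let $I_i$ be the smallest interval containing the positions of all slices perpendicular to axis $i$ that have at least $(1-\varepsilon)\ell^{d-1}$ sites. Let $B=\prod_iI_i$, with sides $b=(b_i)$. Call a slice *inner* if its position is in $I_i$, and *outer* otherwise.

A single run that meets both end slices meets every slice between them. Thus each inner slice has at least $(1-2\varepsilon-C\delta)\ell^{d-1}$ sites. Each inner slice that misses $K$, and each outer slice position that meets $K$, contributes at least $c\ell^{d-1}$ to $|S\triangle K|$. Hence the faces of $B$ are within $C\delta\ell$ of those of $K$. It follows that:

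- every slice has only $O(\delta\ell^{d-1})$ sites outside the cross-section of $B$;
- $B\setminus S$ satisfies the hypothesis of Lemma 4(a);
- $g=1$ on inner slices.

Call an outer slice *large* if it has at least $\ell^{d-1}/8$ sites when $d\ge3$, and if it is nonempty when $d=2$. For $d\ge3$ we have $1/4\le(\ell_{d-1}/\ell)^{d-1}<1/e$. So $g=0$ on outer slices that are not large. Let $k$ be the number of large outer slices.

*Step 2: splitting the energy.* Choose one outer slice $Y$. Remove the outer slices one direction at a time, beginning with the direction of $Y$. Let $Y'$ run over the other removed pieces. We claim that
$$E(S)\ge E(S\cap B)+E(Y)+c\sum_{Y'}|\partial Y'|.\tag{15}$$

At each stage the field term, and the bonds lying within slices, split exactly. On a line perpendicular to the slices, the number of broken bonds can rise only if all outer sites of the line were occupied, and then by at most two. The number of such lines is at most the size of any one piece removed at that stage. The total rise is therefore at most $(4/L)\sum|Y'|\le4\eta h\sum|Y'|$.

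Every piece has fewer than $(1-\varepsilon)\ell^{d-1}$ sites. So (3) in dimension $d-1$ gives $(1+4\eta)h|Y'|\le(1-c)|\partial Y'|$, and likewise for $Y$. This proves (15).

For $d\ge3$, the piece of a large slice has $|\partial Y'|\ge c\ell^{d-2}$, by Step 1. For $d=2$ we instead let $Y'$ denote the whole outer lines. Then (15) still holds, because $|\partial S|$ is the sum of the boundaries of all lines, and $|\partial S|\le C\ell$ prevents any line from containing all its outer sites. In both cases a large slice costs at least $c\ell^{d-2}$.

By (4), $E(B)\ge(2-C\delta^2)\ell^{d-1}$. Combining this with (15), Lemma 4(a) and the definition of a central set gives
$$|S\triangle B|\le C\delta^2\ell^d,\qquad k\le C\delta^2\ell .$$
Since $a(S)\in b+[0,k]^d$, we obtain $\bar a(S)=|S|^{1/d}+O(\delta^2\ell)$. By Lemma 1(ii), $g_d(S)=\Phi(a(S))$ for every central $S$, including those at which $g_d$ was prescribed.

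*Step 3: flips that do not contribute.* Consider a flip $S\subset S^+$ between central sets that changes $g_d$. Take $B$ and $k$ to be those of $S^+$. The flip changes $g$ on some slice, say from $Y$ to $Y^+$. This slice is outer and large, and $|Y^+|^{1/(d-1)}=\ell_{d-1}+O(\delta\ell)$. By (3) and (11), such $Y^+$ have total weight at most $j_{d-1}e^{C\delta\beta\ell^{d-2}}$.

The pieces in (15) determine $S^+$, so we may sum over them independently. Lemma 4(a) bounds the sum over $S^+\cap B$. The sum over the pieces $Y'$, of which $k-1$ come from large slices, is at most $(1+o(1))e^{-c\beta\ell^{d-2}(k-1)}$.

Each layer in the block $b+[0,k]^d$ has energy $O(\delta\ell^{d-2})$. Hence
$$w(B)\,[g_d(S^+)-g_d(S)]^2\le e^{C\delta\beta\ell^{d-2}k}\,\mathcal D(\Phi).$$
There are at most $L^C$ choices for $B$ and for the position of $Y$. All flips with $k\ge2$ therefore contribute at most
$$L^Cj_d\sum_{k\ge2}e^{\beta\ell^{d-2}[C\delta k-c(k-1)]}=o(j_d).$$

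Now let $k=1$, and suppose that $Y^+$ is not adjacent to $B$. For $d\ge3$ this is impossible: by the single-run property, a slice between them would have at least $(1/4-\varepsilon-C\delta)\ell^{d-1}$ sites, and would also be large. For $d=2$ each site of $Y^+$ forms an additional transverse run. This adds at least $2$ to the right side of (15), and the preceding estimate again gives $o(j_d)$.

*Step 4: the main term.* It remains to treat $k=1$ with $Y^+$ in the hyperplane of a layer $F$ adjacent to $B$, say in direction $i$. Then $a(S^+)=b+g(Y^+)e_i$ and $a(S)=b+g(Y)e_i$, so
$$g_d(S^+)-g_d(S)=[\Phi(b+e_i)-\Phi(b)]\,[g(Y^+)-g(Y)].$$
Inequality (15) holds for $S$ and $S^+$ with the same $B$ and the same pieces $Y'$. Therefore
$$\gamma(S,S^+)\le\gamma(Y,Y^+)\,w(S\cap B)\prod_{Y'}e^{-c\beta|\partial Y'|}.$$

At most $(1+o(1))(2/h)^{d-1}$ translates of a given $Y^+$ can occur for a given $F$. For $d=2$ this is clear, since $k=1$ forces $Y^+\subset F$. For $d\ge3$, each translate that occurs lies in $F$ apart from $O(\delta\ell^{d-1})$ sites. Let $x_l$ be the range of these translations in coordinate $l$. Using the $2(d-1)$ extreme translations gives
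$$\prod_{l\ne i}(b_l-x_l)\ge|Y^+|-C\delta\ell^{d-1}.$$
By the inequality of arithmetic and geometric means, the mean of the $x_l$ is at most $\ell-\ell_{d-1}+C\delta\ell=(1+o(1))\,2/h$. The same inequality then bounds $\prod_l(x_l+1)$ as claimed.

By translation invariance and induction, the sum of $\gamma(Y,Y^+)[g(Y^+)-g(Y)]^2$ over the pairs that occur is at most $(1+o(1))(2/h)^{d-1}j_{d-1}$. Finally, sum over $S\cap B$, the pieces $Y'$, the $N$ positions of $B$, and the two faces in each direction. This gives
$$\mathcal E(g_d)\le(1+o(1))\,2N\,(2/h)^{d-1}j_{d-1}\,M_d(q)^{2^d}\,\mathcal D(\Phi)\sim Nj_d .\qquad∎$$

### 3.3 Lower bound on the capacity

**Proposition 6.** Let $d\ge1$, and let $\Lambda$ be a box with sides $\ell_d+1/h\le L_i<L$. For every function $f$ on the subsets of $\Lambda$, with $\mathcal E$ restricted to these subsets,
$$\mathcal E(f)\ge(1-o(1))\,j_d\prod_i(L_i-\ell_d)\;[f(\Lambda)-f(\emptyset)]^2 .$$

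*Proof.* For $d=1$, choose uniformly one of the $L_1-2\rho$ middle sites. Grow an interval from it to length $\rho$, choosing each end by a fair coin, and then extend it to $\Lambda$. This defines a unit flow from $\emptyset$ to $\Lambda$. Its dissipation is at most
$$\frac{1}{L_1-2\rho}\sum_{k<\rho}R_k+2LR_\rho\sim\frac1{L_1j_1},$$
by (14). The Cauchy–Schwarz inequality gives the claim.

Let $d\ge2$ and write $M=M_d(q)^{2^d}$. Let $\pi$ be a collection of $2^d$ down-sets in $Q$, of total size $|\pi|$. For a box $B$ with sides in $W'$, let $B_\pi$ be $B$ with these down-sets removed at its corners. Every line of $B$ still contains exactly one run, so $w(B_\pi)=w(B)q^{|\pi|}$. By Lemma 3, $\sum_\pi q^{|\pi|}\sim M$. Let $\bar f(B)$ be the average of $f(B_\pi)$ with weights $q^{|\pi|}$.

*Step 1: nucleating a layer.* Let $F$ be a layer adjacent to $B$, and let $F^\circ$ be $F$ with a margin of width $3\rho$ removed. For $Y\subset F^\circ$ we have exactly $w(B_\pi\cup Y)=w(B_\pi)w(Y)$. Let $\mathcal E_{B,F}$ be the part of $\mathcal E(f)$ that comes from flips of $Y$ in these configurations, for all $\pi$.

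The sides of $F^\circ$ are $\ell_{d-1}+(2+o(1))/h$. By induction,
$$\mathcal E_{B,F}\ge(1-o(1))(2/h)^{d-1}j_{d-1}\sum_\pi w(B_\pi)\,[f(B_\pi\cup F^\circ)-f(B_\pi)]^2 .$$

Different triples $(B,F,\pi)$ use different flips. Indeed, for $Y\ne\emptyset$ the bounding box of $B_\pi\cup Y$ is $B\cup F$, and $F$ is its only face on which the whole margin is empty. Hence $\sum\mathcal E_{B,F}\le\mathcal E(f)$.

*Step 2: completing the layer.* For $F^\circ\subset Y\subset F$, lengthen by one site, at the end facing $F$, every column of $B_\pi$ that lies under $Y$. For $Y=F^\circ$ this gives $B_\pi\cup F^\circ$, and for $Y=F$ it gives $(B\cup F)_\pi$. The triangle inequality for neighboring column heights bounds the energy by $E(B_\pi)+E(Y)$.

Add the sites of $F\setminus F^\circ$ in order of lattice distance from $F^\circ$, breaking ties lexicographically. Every line then meets $Y$ in at most one run, so
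$$E(Y)\le E(F)+h|F\setminus F^\circ|\le C\sqrt\delta\,\ell^{d-2}.$$
At a given step, different $\pi$ give different flips. The average over $\pi$ of the squared increment of $f$ at that step is therefore at most $e^{C\sqrt\delta\beta\ell^{d-2}}\mathcal E(f)/[w(B)M]$.

There are at most $N$ steps, and $j_{d-1}\le e^{-c\beta\ell^{d-2}}$ by (11). Steps 1 and 2 together give
$$|\bar f(B\cup F)-\bar f(B)|\le(1+o(1))\,\frac{\mathcal E_{B,F}^{1/2}+e^{-c\beta}\mathcal E(f)^{1/2}}{[\,w(B)\,M\,(2/h)^{d-1}j_{d-1}]^{1/2}} .\tag{16}$$

*Step 3: crossing the network.* By Lemma 1(iii), the unit current $\theta$ in $W'$ flows only toward larger boxes. So there is a random increasing path from the smallest to the largest box that uses each edge $e$ with probability $\theta(e)$.

Place the smallest box uniformly among the positions that leave a margin of $2\sqrt\delta/h$ in $\Lambda$. Their number is $N_\Lambda\sim\prod_i(L_i-\ell)$. Follow the random path, choosing between the two opposite faces by a fair coin. The boxes stay in $\Lambda$.

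Let $P(B,F)$ be the probability that $F$ is added to $B$. For the pairs $(B,F)$ that represent an edge $e$, these probabilities sum to $\theta(e)$, and each is at most $\theta(e)/(2N_\Lambda)$. Consequently
$$\sum_{B,F}\frac{P(B,F)^2}{w(B)}\le\frac1{2N_\Lambda G'} .$$
Sum (16) along the path, average, and use the Cauchy–Schwarz inequality. There are at most $L^C$ pairs $(B,F)$, so the second term of (16) is negligible. With Lemma 1(i) we obtain
$$\big\langle\bar f(B_{\rm last})-\bar f(B_{\rm first})\big\rangle^2\le(1+o(1))\,\frac{\mathcal E(f)}{N_\Lambda j_d}.$$

*Step 4: the two ends.* The first and last cubes have energy at most $(2-c\delta)\ell^{d-1}$. Removing the corners adds only $O(\delta^d\ell^{d-1})$. Growing nested cubes from $\emptyset$, with each layer filled lexicographically, reaches the first cube at an extra cost of $O(\ell^{d-2})$.

From the last cube, with its corners refilled, reach $\Lambda$ by adding complete layers. Each has $E(F)\le0$. By induction, adding such a layer to a box $B$ has resistance at most $e^{C\beta\ell^{d-2}}/w(B)$.

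The squares of $\bar f(B_{\rm first})-f(\emptyset)$ and $f(\Lambda)-\bar f(B_{\rm last})$ are therefore at most $e^{\beta(2-c\delta)\ell^{d-1}}\mathcal E(f)$. By (11) this is $o(\mathcal E(f)/(Nj_d))$. ∎

Proposition 5 supplies the trial function $1-g_d$. Proposition 6 applies to $f=u$ with $\Lambda$ of side $L-1$. Together they give
$$\mathcal E(u)\sim Nj_d.\tag{17}$$

### 3.4 Completion of the proof

The nonempty sets with $h|S|\le|\partial S|/2$ have total weight at most $2\sum_{p\ge1}(dNe^{-\beta/2})^p=o(1)$. Call $S$ *thick* if $h|S|>|\partial S|/2$. We claim that every $f$ vanishing on $\{|S|\ge N/2\}$ satisfies
$$\sum_{S\ \rm thick}w(S)f(S)^2\le e^{\beta(2-c)\ell^{d-1}}\,\mathcal E(f).\tag{18}$$
The proof is a summed version of an argument that Ref. [5] credits to Olivieri.

Sum over all translates $K$ of a cube of side $k=\lfloor\ell/2\rfloor$. For thick $S$,
$$\sum_K|\partial(S\cap K)|\le k^d|\partial S|+2dk^{d-1}|S|<Ch\sum_K|S\cap K|.$$
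By the isoperimetric inequality, some $K$ has $|S\cap K|\ge(c_0\ell)^d$, with $c_0>0$ a constant. It suffices to sum over the sets $S$ that have this property for one fixed $K$.

Build sets $\emptyset=\omega_0\subset\omega_1\subset\cdots$ one site at a time. First grow nested cubes, passing through $K$, up to a cube of side $\lceil5\ell\rceil$. Then translate this cube lexicographically through a box of side $L-1$, adding the new sites of each translate in lexicographic order.

The function $f$ vanishes at the end of the path $S\cup\omega_t$. The pair $(S\cup\omega_t,S\cap\omega_t)$ determines $S$. By (2) and the Cauchy–Schwarz inequality,
$$\sum_Sw(S)f(S)^2\le N^2e^{C\beta}\,\mathcal E(f)\,\max_t\sum_U\frac{w(U)}{w(\omega_t)},\tag{19}$$
where $U$ runs over the possible values of $S\cap\omega_t$.

During the first stage, write $|\omega_t|=s^d$, so that $E(\omega_t)\le\varphi_d(s)+C\ell^{d-2}$. We bound the logarithm of the last sum in (19) by (3), up to $o(\beta\ell^{d-1})$. If $\omega_t\subset K$, the bound is $\beta\varphi_d(\ell/2)$. If $\omega_t\supset K$, then $c_0\ell\le|U|^{1/d}\le s$. Since $\varphi_d$ is unimodal, the bound is then $\beta[2\ell^{d-1}-\varphi_d(c_0\ell)]$. Both are at most $\beta(2-c)\ell^{d-1}$.

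For the second stage, put $Z(\omega)=\sum_{U\subset\omega}w(U)/w(\omega)$. Applying (2) to $U$ and $\omega$, and then to $U\cup\omega$ and $\omega'$, gives
$$Z(\omega\cup\{x\})\le Z(\omega)\Big[1+\frac{w(\omega)}{w(\omega\cup\{x\})}\Big],\qquad Z(\omega\cup\omega')\le Z(\omega)Z(\omega').$$
The completed translates form a union of at most $d$ boxes, and Lemma 4(b) applies to each.

The next translate adds a box of dimension at most $d-1$ with $O(\ell^{d-1})$ sites. All but $O(\ell^{d-2})$ of these have $d$ overturned neighbors when added, and each of them multiplies $Z$ by at most $2$. Each remaining site multiplies $Z$ by at most $e^{C\beta}$. Thus $Z(\omega_t)\le e^{o(\beta\ell^{d-1})}$, which proves (18).

Now apply (18) to $f=u^{(1+\xi)/2}$ with $\xi=1/(2\beta N)$. For $a,b\ge0$, the Cauchy–Schwarz inequality gives
$$\big(a^{(1+\xi)/2}-b^{(1+\xi)/2}\big)^2\le\xi^{-1}(a-b)(a^\xi-b^\xi).$$
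The function $u$ is harmonic, and $u^\xi$ has the same boundary values. Hence $\mathcal E(f)\le\mathcal E(u)/\xi$. Also $u\le e\,u^{1+\xi}+e^{-1/\xi}$, and $\sum_Sw(S)\le e^{\beta N}$. By (11) and (17),
$$\sum_{S\ \rm thick}w(S)u(S)\le2e\beta N\,e^{\beta(2-c)\ell^{d-1}}\mathcal E(u)+e^{-\beta N}\to0 .$$
The sum in (10) is therefore $1+o(1)$, and $\langle\tau\rangle\sim1/j_d$.

Let $\tau_0\le\tau$ be the number of steps spent at $\emptyset$ before $\tau$. It is geometric with mean $N/\mathcal E(u)\sim1/j_d$, which diverges. Hence $j_d\tau_0$ has an exponential limit, while $j_d\langle\tau-\tau_0\rangle\to0$. This completes the proof of the Theorem. ∎

## 4. Square-lattice Results

For $d=2$ the Theorem gives
$$\langle\tau\rangle\sim\frac h8\,\frac{q(3-q)}{1-q}\,\frac{e^{2\beta}}{G_2}\prod_{n\ge1}(1-q^n)^4.$$
The conductance $G_2$ also enters the sc formula. Put $\lambda=\beta h=2|H|/T$.

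For $\lambda\to\infty$, Lemma 2 applies. Let $n$ be the integer nearest to $2/h$, so that $y=e^{\beta(hn-2)}$. Then
$$\frac1{G_2}\sim\frac12\,e^{\beta(4n-hn^2)}\Big[y+1+\frac1{y(2-z)}\Big].$$
Away from $h=2/n$ this gives the prefactor $3h/16$, in agreement with [5]. At $h=2/n$ the prefactor is larger by the factor $(3+\sqrt5)/2$. This is a peak of the type found in [7] for small droplets.

For $\lambda\to0$ we have
$$G_2\sim e^{-4\beta/h}.\tag{20}$$
To prove this, put $s=a_1+a_2-2\ell$ and $t=a_1-a_2$. Then $w(a)=e^{-4\beta/h}e^{\lambda(s^2-t^2)/4}$, and we drop the first factor.

Short together the boxes with equal $s$. The conductance from $s$ to $s+1$ is at most $(1+o(1))\sqrt{4\pi/\lambda}\,e^{\lambda s^2/4}$. Adding resistances in series bounds the total conductance by $1+o(1)$.

Conversely, consider the staircases on which $a_1-a_2$ alternates between $t$ and $t+1$, for $|t|\le A\lambda^{-1/2}$. They have no edge in common, and the function $\Phi$ of Lemma 1 goes from $0$ to $1$ along each. Each has resistance at most $(1+o(1))\sqrt{4\pi/\lambda}\,e^{\lambda t^2/4}$. Adding their conductances and then letting $A\to\infty$ proves (20).

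For $\lambda$ of order one we have no closed form for $G_2$. It is given by the linear system of Sec. 2.2, which has $O(h^{-2})$ unknowns.

## 5. Cubic-lattice Results

For $d=3$, Eq. (9) reads $j_3=32h^{-3}M_3^8M_2^4\,G_3G_2\,j_1$. This is Eq. (1).

Lemma 2 gives $G_3$ for all values of $\lambda$. If $F_*=n\times n$, then
$$\frac1{G_3}\sim\frac{e^{\beta E(n,n,n)}}3\Big[y+1+\frac1{y(3-z)}\Big],\qquad y=e^{\beta(hn^2-4n)}.$$
If $F_*=n\times(n+1)$, then
$$\frac1{G_3}\sim\frac{e^{\beta E(n,n,n+1)}}3\Big[\frac12+\frac1{y(3-2z)}\Big],\qquad y=e^{\beta[hn(n+1)-4n-2]}.$$
In both cases $z=2/\big(1+3y+\sqrt{1+2y+9y^2}\big)$.

There are thus two families of special fields for $G_3$, and at each of them $G_3$ crosses over smoothly as a function of $y$. Let $E_d^*$ be the largest energy of a $d$-dimensional quasi-cube. The limiting values are as follows; the ranges exclude the crossover windows, where $y$ is of order one.

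| Field | Limit of $G_3\,e^{\beta E_3^*}$ |
|---|---|
| $h=\frac4n$ | $3-\sqrt3$ |
| $\frac2n+\frac2{n+1}<h<\frac4n$ | $6$ |
| $h=\frac2n+\frac2{n+1}$ | $6(13-4\sqrt3)/11$ |
| $\frac4{n+1}<h<\frac2n+\frac2{n+1}$ | $3$ |

The second row is the weak-field counterpart of the interval $3J<|H|<4J$, in which Ref. [1] corrected the barrier.

Suppose first that $T\to0$ at a field that is not special, and that $h\to0$ afterward. Equation (1) becomes $A_3\exp(\Gamma_3/T)$, with the continuous barrier
$$\Gamma_3=2J\,(E_3^*+E_2^*+2-h).$$
The prefactor is $A_3\sim h^3/256$ in the second row of the table and $A_3\sim h^3/128$ in the fourth. The prefactor quoted in [1] from the preprint of [5] is of order $h^2$, so it cannot hold in weak fields. Two powers of $h$ come from the position of the island on a face, and the third from the position of the new spin on the edge of the island.

When $|H|$ is comparable to $T$, the product in (1) no longer tends to one, and the corners change the prefactor. When $|H|\ll T$ they contribute to the exponent. The classical expansions [14,17] are
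$$\ln M_2=\frac{\pi^2}{6\lambda}+\frac12\ln\frac\lambda{2\pi}+o(1),\qquad \ln M_3=\frac{\zeta(3)}{\lambda^2}+\frac{\ln\lambda}{12}+\zeta'(-1)+o(1).$$
Together with (20) they give, for $\lambda\to0$,
$$\langle\tau\rangle\sim\frac{\pi^2h^3}{8\,\lambda^{11/3}\,G_3}\,\exp\Big[\frac{4\beta}h+2\beta-\frac{8\zeta(3)}{\lambda^2}-\frac{2\pi^2}{3\lambda}-8\zeta'(-1)\Big].$$

## 6. Conclusions

The metastable lifetime of the Ising ferromagnet has been obtained with vanishing relative error in every dimension $d\ge2$, for weak fields that are not exponentially small in $J/T$. No special field is excluded. The nucleation rate in dimension $d$ is the rate in dimension $d-1$ multiplied by a count of island positions, a partition function for each corner, and the conductance of a network of boxes.

For the sc lattice, the discontinuities examined in [1] are replaced in weak fields by smooth crossovers. The fixed-field form $A_3\exp(\Gamma_3/T)$ has a prefactor of order $|H|^3$, and it must be replaced by Eq. (1) once $|H|$ is of order $T$ or smaller.

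The error term vanishes only as both $T$ and $H$ go to zero. The prefactor for $H\to0$ at fixed temperature is not determined here.

## References

[1] M. A. Novotny, Low-temperature long-time simulations of Ising ferromagnets using the Monte Carlo with Absorbing Markov Chains method, arXiv:cond-mat/0108429.

[2] E. J. Neves and R. H. Schonmann, Commun. Math. Phys. 137 (1991) 209.

[3] G. Ben Arous and R. Cerf, Electron. J. Probab. 1 (1996), paper 10.

[4] R. Cerf and F. Manzo, Ann. Probab. 41 (2013) 3697.

[5] A. Bovier and F. Manzo, J. Stat. Phys. 107 (2002) 757; arXiv:cond-mat/0107376.

[6] A. Bovier, F. den Hollander and C. Spitoni, Ann. Probab. 38 (2010) 661.

[7] V. A. Shneidman and G. M. Nita, Modulation of the nucleation rate pre-exponential in a low-temperature Ising system, arXiv:cond-mat/0201064.

[8] R. H. Schonmann, Commun. Math. Phys. 161 (1994) 1.

[9] R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. 194 (1998) 389.

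[10] A. Gaudillière, P. Milanesi and M. E. Vares, arXiv:1809.07044.

[11] A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach* (Springer, 2015).

[12] R. Cerf and R. Kenyon, Commun. Math. Phys. 222 (2001) 147.

[13] D. Ellis, E. Friedgut, G. Kindler and A. Yehudayoff, Geometric stability via information theory, Discrete Analysis 2016:10; arXiv:1510.00258.

[14] G. E. Andrews, *The Theory of Partitions* (Addison-Wesley, 1976).

[15] Y. Dodis, O. Goldreich, E. Lehman, S. Raskhodnikova, D. Ron and A. Samorodnitsky, Improved testing algorithms for monotonicity, Proc. RANDOM 1999, p. 97.

[16] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. 22 (1971) 89.

[17] E. M. Wright, Quart. J. Math. Oxford 2 (1931) 177.
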